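\documentclass[12pt,a4paper]{amsart}
\usepackage[cm,headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\HH}{\mathfrak H}
\newcommand{\II}{\mathfrak I}
\newcommand{\DD}{\mathfrak D}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\un}{\underline n}
\newcommand{\td}{\tilde\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
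\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Semisimple Lie algebras with a solvable maximal subalgebra]
{Toral derivations and the classification of modular semisimple Lie algebras with a solvable maximal subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuing work of Weisfeiler, Zusmanovich described the semisimple Lie algebras of characteristic $p>5$ with a solvable maximal subalgebra which defines a long filtration. We remove the condition on the filtration and obtain the full classification for all $p>3$. Short filtrations do occur. They give one further explicit family, whose socles are built from three series of Hamiltonian algebras in two variables.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to list all finite-dimensional semisimple Lie algebras, over an algebraically closed field of characteristic $p>3$, in which some maximal subalgebra is solvable.

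The question was first studied for simple algebras. Kuznetsov \cite{K1} showed, for $p>3$, that only $sl(2)$ and the Zassenhaus algebras $W_1(n)$ are possible if the subalgebra acts irreducibly on the quotient space. Weisfeiler \cite{W2} removed the irreducibility assumption for $p>5$. His analysis splits into two cases, according to whether the filtration defined by the subalgebra is \emph{long} (it has a nonzero term of positive degree) or \emph{short}. In the short case he obtained a $\mathbb Z_p$-grading, and showed that this case is impossible for simple algebras.

For semisimple algebras the best result known to us is that of Zusmanovich \cite[Theorem 6.4]{Z2}. It settles the long case for $p>5$: the socle is $sl(2)\otimes O_r$ or $W_1(n)\otimes O_r$, where $O_r$ is the reduced polynomial ring, and the quotient by the socle is solvable. The short case is left open there.

We settle both cases for $p>3$ (Theorem \ref{main}). In the long case the answer of \cite{Z2} remains valid for $p=5$. In the short case we determine the subalgebra $M$ as well as the algebra. The latter has the form
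$$
M\oplus\bigoplus_{i\in\mathbb Z_p\setminus\{0\}}X_i(O_m),\qquad
[X_i(f),X_j(g)]=X_{i+j}\bigl(if\delta(g)-jg\delta(f)\bigr),
$$
where $\delta$ is the sum of a derivation of $O_m$ and a scalar, and $M$ acts on each summand by differential operators of order at most one. The socle is then $S\otimes O_r$, and the simple algebras $S$ which appear are exactly
$$
H(2;(n,1))^{(2)},\qquad H(2;(n,1);\Phi(\tau))^{(1)},\qquad H(2;(n,1);\Phi(1)),\qquad n\ge1
$$
(Theorem \ref{socles}). In particular, the exclusion of short filtrations does not extend from simple to semisimple algebras, contrary to a statement in the earlier note \cite{Z1}. A maximal subalgebra of a semisimple algebra may even be nilpotent.

Unlike \cite{W2} and \cite{Z2}, we rely on the classification of simple Lie algebras, completed by Premet and Strade \cite{PS2}. On the other hand, we do not use the theorems of these two papers, and no cohomology is needed. Several ingredients are borrowed. The $\mathbb Z_p$-grading is Weisfeiler's, and the way we produce it is standard (cf.\ \cite[Lemma 2.1]{P}). The bracket above is a cyclic version of the affinization of a Novikov algebra (see \cite{BN} and \cite{Z3}). The simple algebras it yields are known, and go back to \cite{AF} and \cite{B1}. Realization of a Lie algebra by vector fields on a coinduced algebra is a classical device \cite{Bla}. Graded algebras of the kind met in the long case were also studied in \cite{K2} and \cite{Sk}, and we claim no novelty for the statements about simple algebras in that case.

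The paper is organized as follows. In \S1 we collect the results quoted from the literature. In \S2 we construct the algebras with a short filtration. The long case is treated in \S3. In \S4 the short case is reduced to a question about a toral derivation of a simple algebra, and in \S5 this simple algebra is shown to be Hamiltonian in two variables. In \S6 we recover the whole semisimple algebra, and \S7 contains the classification.

\section{Preliminaries}

The ground field $K$ is algebraically closed of characteristic $p>3$, and all Lie algebras are finite-dimensional. We write $O_m=K[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$ and $W_m=\Der(O_m)$. The maximal ideal of a local algebra $A$ is denoted by $A^+$. If a Lie algebra $\DD$ acts on $A$ by derivations, then $A$ is called \emph{$\DD$-simple} if $0$ and $A$ are its only invariant ideals.

An operator $t$ on a space $V$ is \emph{toral} if $t^p=t$. Its eigenspaces are denoted by $V_{[i]}$, $i\in\mathbb Z_p$. If $t$ is a toral derivation of a Lie algebra $L$, then
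\begin{equation}\label{ideal}
\sum_{i\ne0}L_{[i]}+\sum_{i\ne0}[L_{[i]},L_{[-i]}]
\end{equation}
is an ideal of $L$.

Terms of descending filtrations are denoted by $V_{(k)}$. The \emph{leading term} of $v\in V_{(k)}\setminus V_{(k+1)}$ is its class in $\gr_kV$. If $P$ is a solvable subalgebra of a filtered Lie algebra, then $\gr P$ is solvable.

\begin{theorem}[Block \cite{B2}]\label{block}\hfill
\begin{enumerate}
\item A finite-dimensional $\DD$-simple commutative associative algebra with unit is isomorphic to $O_m$ for some $m\ge0$.
\item A nonabelian minimal ideal of a Lie algebra is isomorphic to $S\otimes O_r$ with $S$ simple, and $\Der(S\otimes O_r)=\Der(S)\otimes O_r+1\otimes W_r$. Let $\pi$ be the projection onto $W_r$. If $S\otimes O_r\subseteq L\subseteq\Der(S\otimes O_r)$, then $S\otimes O_r$ is a minimal ideal of $L$ if and only if $O_r$ is $\pi(L)$-simple.
\end{enumerate}
\end{theorem}

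As $S\otimes O_r^+$ is nilpotent, $S$ is the only simple quotient of $S\otimes O_r$. The next lemma is standard.

\begin{lemma}\label{dsimple}
Let $A\simeq O_m$ be $\DD$-simple.
\begin{enumerate}
\item A nonzero invariant subspace of $A$ contains an invertible element. If its dimension exceeds $p^{m-1}$, it generates $A$ as an algebra with unit.
\item Let $E$ be a finitely generated $A$-module on which $\DD$ acts so that $d(ae)=d(a)e+a\,d(e)$. Then $E$ is free. If its rank is $1$, then each nonzero invariant subspace of $E$ contains a generator of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subspace generates an invariant ideal, so it does not lie in $A^+$. Let $B$ be the subalgebra with unit which it generates. A proper ideal of $B$ consists of nilpotent elements, and so generates a proper ideal of $A$. Hence $B$ is $\DD$-simple, and $\dim B$ is a power of $p$.

(ii) Take a minimal system of generators $e_j$. The coefficients of all relations $\sum a_je_j=0$ generate a proper ideal of $A$. Applying $d\in\DD$ to a relation, we see that this ideal is invariant, so it is zero. If $E$ has rank $1$, its quotient by a nonzero invariant submodule is free and of dimension less than $\dim A$, hence zero.
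\end{proof}

Let $Q$ be a restricted subalgebra of codimension $k$ in a restricted Lie algebra $L$, and let $u(\cdot)$ denote the restricted enveloping algebra. The \emph{coinduced algebra} $\OO=\Hom_{u(Q)}(u(L),K)$ is isomorphic to $O_k$. There is a restricted homomorphism $L\to\Der(\OO)$, the algebra $\OO$ is $L$-simple, and $Q$ is the stabilizer of $\OO^+$ in $L$ (see \cite[Chapter 2]{St}). Note that a derivation preserves $\OO^+$ if and only if it lies in $\OO^+\Der(\OO)$.

\begin{lemma}\label{prim}
Let $M$ be a solvable maximal subalgebra of a semisimple Lie algebra $\LL$. Then $\LL$ has a unique minimal ideal $I=S\otimes O_r$, and $\LL=I+M\subseteq\Der(I)$. No $M$-invariant subalgebra lies strictly between $N=I\cap M$ and $I$.
\end{lemma}

\begin{proof}
A minimal ideal $I$ is not solvable, so $\LL=I+M$ and $\LL/I$ is solvable. The centralizer of $I$ is an ideal meeting $I$ trivially. It is therefore solvable, hence zero. Finally, if $P$ is an $M$-invariant subalgebra with $N\subseteq P\subseteq I$, then $M+P$ is a subalgebra and $(M+P)\cap I=P$.
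\end{proof}

In this situation put $\LL_{(0)}=M$, choose an $M$-submodule $\LL_{(-1)}\supset M$ with $\LL_{(-1)}/M$ irreducible, and set
\begin{align*}
\LL_{(k+1)}&=\set{x\in\LL_{(k)}}{[x,\LL_{(-1)}]\subseteq\LL_{(k)}} && (k\ge0),\\
\LL_{(-k-1)}&=\LL_{(-k)}+[\LL_{(-k)},\LL_{(-1)}] && (k\ge1).
\end{align*}
This filtration is exhaustive and separating. It is \emph{long} if $\LL_{(1)}\ne0$, and \emph{short} otherwise. We shall see in Proposition \ref{long} that $\LL_{(-1)}=\LL$ in the long case. So the distinction does not depend on the choice made, and it agrees with the one in \cite{Z2}.

The graded algebra $G=\gr\LL$ has the following property:
\begin{equation}\label{trans}
\parbox{0.82\textwidth}{$G_{-1}$ is an irreducible $G_0$-module which generates $G_{<0}$, and no nonzero element of $G_{\ge0}$ centralizes $G_{-1}$.}
\end{equation}
An automorphism or a derivation of degree zero of such an algebra is determined by its restriction to $G_{-1}$.

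\begin{theorem}[Weisfeiler \cite{W1}; see also {\cite[\S3.5]{St}}]\label{weis}
Let $G$ satisfy \eqref{trans}, with $G_1\ne0$, and let $R$ be its largest ideal contained in $G_{\le-2}$. Then $R$ is graded, and $G/R$ is semisimple with a unique minimal ideal $S'\otimes O_m$, where $S'$ is simple. This ideal is graded and contains $(G/R)_{<0}$. Either its zero component contains a copy of $S'$, or its components are $S'_k\otimes O_m$ for some grading of $S'$.
\end{theorem}

\begin{theorem}[\cite{D}]\label{codim}
A simple Lie algebra with a subalgebra of codimension $1$ is isomorphic to $sl(2)$ or to $W_1(n)$.
\end{theorem}

We now recall the graded simple algebras of Cartan and Melikian types, following \cite[Chapter 4]{St}. Let $O(m;\un)$ be the divided powers algebra with basis $x^{(a)}$, $0\le a_i<p^{n_i}$, and let $\bar x$ be its top monomial. The letter $\g$ will always denote one of the following algebras.

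\begin{itemize}
\item $W(m;\un)$, spanned by the $f\partial_i$. Thus $W_1(n)=W(1;n)$.
\item $S(m;\un)^{(1)}$, $m\ge3$, spanned by the $D_{ij}(f)=\partial_j(f)\partial_i-\partial_i(f)\partial_j$.
\item $H(m;\un)^{(2)}$, $m=2s$, spanned by the $D_H(f)=\{f,\cdot\}$ for monomials $f\ne\bar x$. Here $i'=i\pm s$ and $\{f,g\}=\sum_{i\le s}(\partial_if\,\partial_{i'}g-\partial_{i'}f\,\partial_ig)$.
\item $K(m;\un)^{(1)}$, $m=2s+1$, identified with the span of all monomials except possibly $\bar x$. The bracket is $[f,g]=\Delta(f)\partial_mg-\Delta(g)\partial_mf+\{f,g\}$, where $\Delta=2-\sum_{i<m}x_i\partial_i$.
\item For $p=5$, the Melikian algebra $\mathcal M(\un)=O(2;\un)\oplus W(2;\un)\oplus\widetilde W(2;\un)$. It has $W(2;\un)$ as a subalgebra, and
\begin{gather*}
[E,\tilde F]=\widetilde{[E,F]}+2\dv(E)\tilde F,\qquad [E,f]=E(f)-2\dv(E)f,\qquad [f,\tilde F]=fF,\\
[f_1\td_1+f_2\td_2,\,g_1\td_1+g_2\td_2]=f_1g_2-f_2g_1,\qquad
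[f,g]=2f\widetilde{D_H(g)}-2g\widetilde{D_H(f)}.
\end{gather*}
\end{itemize}
In the first four cases we call $f$ the \emph{generating function}. In the \emph{standard grading} of types $W$, $S$, $H$ all $x_i$ have degree $1$. In type $K$ the same holds except that $\deg x_m=2$, and the element $f$ has degree $\deg f-2$. In the Melikian case $\deg x_i=3$, and $f$, $E$, $\tilde E$ have degrees $\deg f-2$, $\deg E$, $\deg E+2$. All these gradings satisfy \eqref{trans}.

Put $\Gamma=CSp(\g_{-1})$ in types $H$ and $K$, and $\Gamma=GL(\g_{-1})$ otherwise. Then $\g_0$ lies between $\Lie\Gamma$ and its derived algebra, and $\Gamma$ is the normalizer of $\g_0$ in $GL(\g_{-1})$. Let $\g^1\subseteq\g$ be the algebra of the same type with all $n_i=1$. The action of $\Gamma$ on $\g_{-1}$ extends to an action on $\g^1$ by graded automorphisms. The algebras $\g^1$ and $\g$ have the same components in degrees $\le2$, and in degrees $\le3$ in the Melikian case.

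Each of the following triples spans a copy of $sl(2)$ inside these components (here $k=0,1,2$ and $E=x_1\partial_1+x_2\partial_2$):
\begin{equation}\label{triples}
\begin{gathered}
W:\ x_i^k\partial_i;\qquad S:\ D_{ij}(x_i^kx_j);\qquad H:\ D_H(x_i^kx_{i'});\qquad
K:\ x_i^kx_{i'}\ \text{ and }\ x_m^k;\\
\mathcal M:\ x_i^k\partial_i,\quad(\td_i,\ x_i\partial_i,\ x_i)\quad\text{and}\quad(1,\ E,\ \tilde E).
\end{gathered}
\end{equation}
The weights of each triple relative to the diagonal torus of $\Gamma$ have the form $\lambda,0,-\lambda$, and the first members of the triples span $\g_{<0}$.

The following theorem collects the classification \cite{PS2} and known properties of the simple algebras. For the latter see \cite{PS1} and \cite[Chapters 4, 6 and \S7.1]{St}. Part (iii) is due to Wilson \cite{Wi}; see also \cite[\S3]{CM}.

\begin{theorem}\label{class}
Let $S$ be a simple Lie algebra.
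\begin{enumerate}
\item If $S$ is classical, then the identity component $\mathbf G$ of $\Aut(S)$ is a simple adjoint group, and $\Der(S)=\Lie\mathbf G$. Otherwise $S$ has an $\Aut(S)$-invariant \emph{natural filtration}, and one of the following holds: $S=\g$ is Melikian, filtered by its standard grading; or $\g\subseteq\gr S\subseteq X(m;\un)$, where $\g$ is of type $X\in\{W,S,H,K\}$.
\item The negative part of $\Der(\g)$ is $\ad\g_{<0}\oplus\langle\partial_i^{p^j}\mid0<j<n_i\rangle$, where the $\partial_i^{p^j}$ are linearly independent and act on generating functions (on coefficients, in the Melikian case). It is the $p$-envelope of $\ad\g_{<0}$. The zero component of $\Der(\g)$ is $\Lie\Gamma$. All derivations of $\mathcal M(\un)$ of nonnegative degree, and all derivations of $W_1(1)$, are inner. More generally, $\Der(W_1(n))=W_1(n)\oplus\langle\partial^{p^j}\mid0<j<n\rangle$.
\item If $\g=H(2;\un)^{(2)}$, then $S$ is isomorphic to the second derived algebra of
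$$\set{\xi\in W(2;\un)}{\xi(J\,dx_1\wedge dx_2)=0},$$
with the filtration induced from $W(2;\un)$. Here $J$ is $1$, or $1+\bar x$, or the divided power series $\sum_{k\ge0}x_l^{(kp^{n_l})}$ with $l=1$ or $2$. These algebras are denoted by $H(2;\un)^{(2)}$, $H(2;\un;\Phi(\tau))^{(1)}$, $H(2;\un;\Phi(l))$, and have dimensions $p^{n_1+n_2}-2$, $p^{n_1+n_2}-1$, $p^{n_1+n_2}$.
\end{enumerate}
\end{theorem}

A filtration of $S$ induces one of $\Der(S)$, where $\Der(S)_{(k)}$ consists of the derivations mapping each $S_{(j)}$ into $S_{(j+k)}$. For the natural filtration, $\g$ is the last term of the derived series of $\gr S$ and has zero centralizer in $\gr S$. So we get an embedding
\begin{equation}\label{grder}
\gr\Der(S)\subseteq\Der(\g).
\end{equation}

\section{The algebras $\HH(A,D,c;M)$}

Let $A\simeq O_m$, let $D$ be a derivation of $A$ with $D(A^+)\not\subseteq A^+$, and let $c\in K$. Put $\delta=D+c$, so that $\delta(fg)=\delta(f)g+fD(g)$. Throughout this section $x$ is an element of $A^+$ such that $D(x)$ is invertible.

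Consider $\OO=A[z]/(z^p-1)$ and its toral derivation $t=z\,\partial/\partial z$. Derivations of $A$ are extended to $\OO$ by $z\mapsto0$. For $i\in\mathbb Z_p$ and $f\in A$ set
$$
X_i(f)=z^i\bigl(ifD-\delta(f)t\bigr)\in\Der(\OO).
$$
The map $X_i$ is injective for $i\ne0$. Finally, put
\begin{align*}
\mathfrak N&=\set{d+at}{a\in A,\ d\in\Der(A),\ [d,D]=\varphi D\text{ for some }\varphi\in\Ker\delta},\\
U&=(D+c)(D+2c)(A).
\end{align*}

\begin{lemma}
For $f,g\in A$, $i,j\in\mathbb Z_p$ and $d+at\in\mathfrak N$,
\begin{align}
[X_i(f),X_j(g)]&=X_{i+j}\bigl(if\delta(g)-jg\delta(f)\bigr),\label{br}\\
[X_i(f),X_{-i}(g)]&=-i\,(D+c)(D+2c)(fg)\,t,\label{br0}\\
[d+at,X_i(f)]&=X_i\bigl(d(f)+\varphi f+iaf\bigr).\label{act}
\end{align}
\end{lemma}

\begin{proof}
On the left side of \eqref{br} the coefficient of $z^{i+j}D$ is
$$
j\bigl(ifDg-jg\,\delta f\bigr)-i\bigl(jgDf-if\,\delta g\bigr)=(i+j)(if\,\delta g-jg\,\delta f),
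$$
and the coefficient of $z^{i+j}t$ is
$$
-ifD\delta g+(j-i)\,\delta f\,\delta g+jgD\delta f=-\delta(if\,\delta g-jg\,\delta f).
$$
This proves \eqref{br}, and \eqref{br0} is a special case. Formula \eqref{act} follows from the equalities $\delta(af)=a\,\delta f+fDa$ and $d(\delta f)=\delta(df)+\varphi Df=\delta(df+\varphi f)$.
\end{proof}

\begin{definition}
A subalgebra $M$ of $\Der(\OO)$ is \emph{admissible} if it is solvable, $Ut\subseteq M\subseteq\mathfrak N$, and $A$ is $M$-simple. For such $M$ put
$$
\II(A,D,c)=Ut\oplus\bigoplus_{i\ne0}X_i(A),\qquad
\HH(A,D,c;M)=M\oplus\bigoplus_{i\ne0}X_i(A).
$$
\end{definition}

Both spaces are Lie algebras by the lemma. For example, $M=At+\DD$ is admissible whenever $\DD\subseteq\Der(A)$ is a solvable subalgebra commuting with $D$ and $A$ is $\DD$-simple. If $A$ is $D$-simple, then $M=Ut+KD$ is admissible.

\begin{proposition}\label{model}
Let $M$ be admissible. Then $\HH=\HH(A,D,c;M)$ is semisimple with the unique minimal ideal $\II(A,D,c)$, and $M$ is a solvable maximal subalgebra of $\HH$ defining a short filtration.
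\end{proposition}

\begin{proof}
We first show that $U$ generates $A$. As $x\notin(A^+)^2$, we may take $x$ as one of the standard generators of $A\simeq O_m$. A nonzero element of $xA$ has the form $x^jg$ with $0<j<p$ and $g\notin xA$. For any $\lambda\in K$,
$$
(D+\lambda)(x^jg)\equiv jx^{j-1}D(x)g\not\equiv0\pmod{x^jA}.
$$
Thus $\dim\Ker(D+\lambda)\le p^{m-1}$, and $\dim U\ge(p-2)p^{m-1}>p^{m-1}$. By \eqref{br0}, $Ut=[X_1(A),X_{-1}(A)]$, so $U$ is $M$-invariant. By Lemma \ref{dsimple}(i), $U$ generates $A$ and contains an invertible element $u$. Since $(ut)^p=u^pt$ is a nonzero scalar multiple of $t$, every $Ut$-invariant subspace of $\HH$ is $\ad t$-invariant.

Let $i\ne0$. By \eqref{act}, the $Ut$-submodules of $X_i(A)$ are the spaces $X_i(J)$ with $J$ an ideal of $A$. As $A$ is $M$-simple, $X_i(A)$ is an irreducible $M$-module. It is also faithful: if $d+\varphi+ia$ is the zero operator, then $d=0$, whence $\varphi=0$ and $a=0$. If $i$, $j$, $i+j$ are all nonzero, then
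$$
[X_i(1),X_j(x)]=X_{i+j}\bigl(iD(x)+(i-j)cx\bigr)\ne0,
$$
so $[X_i(A),X_j(A)]=X_{i+j}(A)$. Hence $\II(A,D,c)$ is perfect, and is generated by any one of the $X_i(A)$, $i\ne0$.

A subalgebra properly containing $M$ is $\ad t$-invariant, so it contains some $X_i(A)$, $i\ne0$, and equals $\HH$. A nonzero ideal also contains some $X_i(A)$, by faithfulness, and so contains $\II(A,D,c)$. Finally, the irreducible submodules of $\HH/M$ are the $X_i(A)$. They are faithful, so the filtration is short.
\end{proof}

\begin{proposition}\label{simple}
Let $B\simeq O_n$ be the quotient of $A$ by its largest proper $D$-invariant ideal. Then $\II(B,D,c)$ is a simple quotient of $\II(A,D,c)$. Its dimension is $p^{n+1}-\varepsilon$, where $\varepsilon\le2$ is the dimension of the kernel of $(D+c)(D+2c)$ on $B$.
\end{proposition}

\begin{proof}
Reduction of coefficients is a surjective homomorphism $\II(A,D,c)\to\II(B,D,c)$. So we may assume that $A=B$, and use the previous proof with $M=Ut+KD$.

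A nonzero ideal of $\II(A,D,c)$ is $\ad t$-invariant. Its components of nonzero degree are $X_i(J_i)$ for some ideals $J_i$ of $A$, not all zero. Let $i,j,i+j\ne0$ and $f\in J_i$. Then $if\delta(g)-jg\delta(f)\in J_{i+j}$ for all $g$. Comparing $g=x$ with $g=1$, we get $fD(x)\in J_{i+j}$. Hence $f\in J_{i+j}$, and then $\delta(f)\in J_{i+j}$. So all $J_i$ coincide and are $D$-invariant, and therefore equal $A$. This proves simplicity.

Every eigenvector of $D$ in $B$ is invertible by Lemma \ref{dsimple}(i). So the eigenspaces are one-dimensional, and $\varepsilon\le2$.
\end{proof}

\section{Long filtrations}

\begin{lemma}\label{triang}
Let $S'$ be a simple $\mathbb Z$-graded Lie algebra with $S'_0$ solvable, and let $C$ be the algebra of its derivations of degree zero. Then $[C,C]$ consists of nilpotent operators. In particular, irreducible $C$-submodules of $S'$ are one-dimensional.
\end{lemma}

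\begin{proof}
The grading is given by a one-parameter subgroup $\gamma$ of $\Aut(S')$, and $C$ is the fixed space of $\gamma$ in $\Der(S')$. If $S'$ is classical, then $\gamma$ lies in a maximal torus of $\mathbf G$. No root vanishes on $\gamma$, since $S'_0$ contains no $sl(2)$. So $C$ is abelian.

Otherwise $\gamma$ preserves the natural filtration and acts on $\g$ by graded automorphisms. Its fixed subalgebra in $\g$ lies in $\gr S'_0$, and so is solvable. On $\g_{-1}$ it acts through $\Gamma$. By \eqref{trans}, it acts through $\Gamma$ also on the components of degree $\le2$ (of degree $\le3$ in the Melikian case). Conjugate the triples \eqref{triples} by an element of $\Gamma$ so that they consist of weight vectors for a maximal torus containing $\gamma$. None of them is fixed by $\gamma$, so $\gamma$ has no zero weight on $\g_{<0}$. For the same reason no root of $\Gamma$ vanishes on $\gamma$.

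The negative part of $\Der(\g)$ is spanned by the operators $(\ad v)^{p^j}$, where $v$ runs over a basis of $\g_{<0}$ consisting of weight vectors. So $\gamma$ has no zero weight there either. By \eqref{grder}, $C\subseteq\Der(S')_{(0)}$, and $\gr_0C$ lies in the Lie algebra of a maximal torus of $\Gamma$. Hence $[C,C]\subseteq\Der(S')_{(1)}$.
\end{proof}

\begin{proposition}\label{long}
In the notation of Lemma \ref{prim}, suppose that the filtration is long. Then $\LL_{(-1)}=\LL$, and $S$ is isomorphic to $sl(2)$ or $W_1(n)$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{weis} to $G=\gr\LL$. As $G_0$ is solvable, the second alternative holds and $S'_0$ is solvable. We have $G_{-1}=S'_{-1}\otimes O_m$ and $G_0\subseteq C\otimes O_m+1\otimes W_m$, with $C$ as in Lemma \ref{triang}. So $S'_{-1}$ is an irreducible $C$-module, and $\dim S'_{-1}=1$. This has three consequences.

(a) $G_{-2}=[G_{-1},G_{-1}]\subseteq R$, whence $[G_{-2},G_2]=0$.

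(b) $[G_{-1},G_1]$ lies in $S'_0\otimes O_m$, and so preserves the hyperplane $S'_{-1}\otimes O_m^+$ of $G_{-1}$.

(c) As $[G_{-1},G_1]$ acts nontrivially on $G_{-1}$, some element of $S'_0\otimes1$ acts on $G_{-1}$ as $-1$. By \eqref{trans}, it acts on each $G_k$ as $k$.

Lift the element in (c) to $h\in M$, and put $t=(\ad h)^{p^e}$ with $e$ large. This is a toral derivation of $\LL$ which preserves the filtration and acts on $G_k$ as $k$.

Let $x\in\LL_{(-2)}\cap\LL_{[-2]}$. By (a), $[x,\LL_{(2)}]\subseteq\LL_{(1)}$. Also
$$
[x,\LL_{(1)}\cap\LL_{[1]}]\subseteq\LL_{(-1)}\cap\LL_{[-1]}.
$$
Since $[G_{-2},G_1]\subseteq R\cap G_{-1}=0$, this bracket lies in fact in $\LL_{(0)}\cap\LL_{[-1]}\subseteq\LL_{(1)}$. So $x$ normalizes $\LL_{(1)}$. The normalizer of $\LL_{(1)}$ is $M$, because $\LL$ has no nonzero solvable ideals. Thus $x\in M$. This shows that $G_{-2}=0$, that is, $\LL=\LL_{(-1)}$.

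Now $\LL_{[i]}\subseteq\LL_{(1)}$ for $i\ne0,-1$. The ideal \eqref{ideal} of $\LL$ contains $I$, so the image of $N$ in $G_0$ lies in $[G_{-1},G_1]$. Let $H$ be the preimage of the hyperplane in (b) under the surjection $I\to\LL/M=G_{-1}$. Then $[N,H]\subseteq H$ and $H=N+H_{[-1]}$, while $[H_{[-1]},H_{[-1]}]\subseteq I_{[-2]}\subseteq N$. So $H$ is a subalgebra of codimension $1$ in $I$.

Put $I^k=S\otimes(O_r^+)^k$. Suppose that $I^1\not\subseteq H$, and take the largest $k$ with $I^k\not\subseteq H$. Then $I=H+I^k$, and $H\cap I^k$ is an ideal of $I$ of codimension $1$ in $I^k$. The perfect algebra $I$ acts trivially on the one-dimensional quotient, contrary to $[I,I^k]=I^k$. Hence $H/I^1$ has codimension $1$ in $S$, and Theorem \ref{codim} applies.
\end{proof}

The converse is proved essentially as in \cite[Theorem 6.4]{Z2}. We include the argument in order to cover $p=5$.

\begin{proposition}\label{longconv}
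Let $S$ be $sl(2)$ or $W_1(n)$, and let $S\otimes O_r\subseteq\LL\subseteq\Der(S\otimes O_r)$, with $\pi(\LL)$ solvable. Then $\LL$ has a solvable maximal subalgebra.
\end{proposition}

\begin{proof}
Write $e_i=x^{(i+1)}\partial$ and $sl(2)=\langle e_{-1},e_0,e_1\rangle$. Then $\Der(S)=S\oplus E$, where $E=\langle\partial^{p^j}\mid0<j<n\rangle$ for $W_1(n)$, and $E=0$ for $sl(2)$. So $\LL=(S\otimes O_r)\oplus\DD$, where $\DD=\LL\cap(E\otimes O_r+1\otimes W_r)$ is solvable.

The span $P$ of the $e_i\in S$ with $i\not\equiv-1\pmod p$ is an $E$-invariant subalgebra. We have $S\otimes O_r=(P\otimes O_r)\oplus B\partial$, where $B$ is the local algebra $\langle x^{(kp)}\rangle\otimes O_r$ (for $sl(2)$, $B=O_r$). Let $M$ be a maximal subalgebra of $\LL$ containing $P\otimes O_r+\DD$. Then $M=P\otimes O_r+J\partial+\DD$ for a proper subspace $J$ of $B$. Since $[f\partial,xg\partial]=fg\partial$ for $f,g\in B$, this subspace is an ideal, so $J\subseteq B^+$. Hence $M\cap(S\otimes O_r)$ lies in the solvable algebra $\langle e_i\mid i\ge0\rangle\otimes O_r+S\otimes O_r^+$, and $M$ is solvable.
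\end{proof}

\section{Short filtrations and toral derivations}

In this section $\LL$, $M$, $I=S\otimes O_r$ and $N$ are as in Lemma \ref{prim}, and the filtration is short. Let $\widehat\LL$ be the $p$-envelope of $\LL$ in $\Der(I)$.

\begin{lemma}[cf.\ \cite{W2}]\label{toral}
There is a toral element $t\in\widehat\LL$ such that $\LL_{[0]}=M$ and $[t,\widehat\LL]\subseteq I$.
\end{lemma}

\begin{proof}
The $M$-module $V=\LL_{(-1)}/M$ is faithful and irreducible. Let $\mathfrak a$ be a nonzero abelian ideal of $M$. For $a\in\mathfrak a$ the derivation $(\ad a)^p$ kills $M$. It therefore commutes with $\ad M$ and acts on $V$ as a scalar. These scalars are not all zero, since an ideal acting nilpotently on an irreducible module acts trivially. Choose $a$ for which the scalar is $1$.

As $\LL_{(-1)}$ generates $\LL$, all eigenvalues of $(\ad a)^p$ lie in $\mathbb Z_p$. So $t=a^{p^e}$ is toral for large $e$. Its centralizer in $\LL$ is a proper subalgebra containing $M$, hence equals $M$. Since $[\widehat\LL,\widehat\LL]\subseteq\LL=I+M$, we get $[t,\widehat\LL]=[t,[t,\widehat\LL]]\subseteq I$.
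\end{proof}

Thus $N=I_{[0]}$ and $\widehat\LL=I+\widehat M$, where $\widehat M=\widehat\LL_{[0]}$ is a restricted subalgebra containing $M$.

\begin{definition}
Let $t$ be a toral derivation of a simple Lie algebra $S$, and let $C$ be its centralizer in $\Der(S)$. We call $t$ \emph{primitive} if $S_{[0]}$ is solvable and no $C$-invariant subalgebra lies strictly between $S_{[0]}$ and $S$.
\end{definition}

\begin{lemma}\label{reduce}
The derivation $t$ of $I$ is $O_r$-linear. The derivation it induces on $S=I/(S\otimes O_r^+)$, also denoted by $t$, is primitive, and $\dim I_{[i]}=p^r\dim S_{[i]}$ for all $i$.
\end{lemma}

\begin{proof}
The element $\pi(t)$ is central in $\pi(\widehat\LL)=\pi(\widehat M)$. Suppose that it is nonzero. Then its image in $O_r$ contains an invertible element, by Lemma \ref{dsimple}(i). So some eigenvector with a nonzero eigenvalue is invertible. Taking a power and rescaling, we find $u\in1+O_r^+$ with $\pi(t)u=u$. Each $y\in I_{[i]}$ is congruent modulo $S\otimes O_r^+$ to $u^{-i}y\in N$. So the solvable algebra $N$ maps onto $S$, which is impossible.

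Hence $t$ is $O_r$-linear. Each $I_{[i]}$ is a direct summand of a free $O_r$-module, so it is free of rank $\dim S_{[i]}$. The algebra $S_{[0]}$ is the image of $N$, and so is solvable.

Suppose that $S_{[0]}\subsetneq P\subsetneq S$ for a $C$-invariant subalgebra $P$. Let $P'$ be the preimage of $P$ in $I$, and let $P''$ be the largest $\widehat M$-invariant subspace of $P'$. Then $P''$ is a proper subalgebra of $I$ containing $N$.

The stabilizer of $O_r^+$ in $\widehat M$ is a restricted subalgebra of codimension $s\le r$. It acts on $S$ through $C$, so it preserves $P'$. Let $d_1,\dots,d_s$ span a complement to it. By the Poincar\'e--Birkhoff--Witt theorem, $P''$ consists of those $y$ for which all $d_1^{a_1}\cdots d_s^{a_s}y$, $0\le a_j<p$, lie in $P'$. Therefore
$$
\dim I/P''\le p^r\dim S/P<p^r\dim S/S_{[0]}=\dim I/N.
$$
This contradicts Lemma \ref{prim}.
\end{proof}

\section{Primitive derivations of simple Lie algebras}

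This section is devoted to the proof of the following statement.

\begin{proposition}\label{ham}
Let $t$ be a primitive derivation of a simple Lie algebra $S$. Then $S$ is not classical and, for a suitable choice of variables, $\g=H(2;(n,1))^{(2)}$ and the leading term of $t$ is a nonzero multiple of $\ad\partial_2$. Moreover:
\begin{enumerate}
\item $S_{(0)}$ has codimension $2$ and acts on $S/S_{(0)}$ as $sl(2)$;
\item $\Der(S)_{(0)}$ has codimension at most $n+1$ in $\Der(S)$;
\item $\dim S_{[i]}\ge p^n-2$ for all $i\in\mathbb Z_p$;
\item $S_{[0]}\cap S_{(0)}$ acts nontrivially on $S/S_{(0)}$.
\end{enumerate}
\end{proposition}

Classical algebras are excluded at once. In that case $t$ lies in the Lie algebra of a maximal torus $\mathbf T$ of $\mathbf G$. No root vanishes on $t$, as $S_{[0]}$ is solvable. So $C=\Lie\mathbf T$, and a Borel subalgebra violates primitivity.

From now on $S$ is not classical. We denote by $\bar t\in\Der(\g)$ the leading term of $t$ relative to the natural filtration. Its degree is at most $0$, since $t$ is nonzero and semisimple.

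\begin{lemma}\label{count}
Consider any filtration of $S$ with $S_{(0)}\ne S$, and put $w=\sum_{k<0}|k|\dim\gr_kC$. Then $t$ kills $S_{((p-1)w)}$.
\end{lemma}

\begin{proof}
Let $R$ be the largest $C$-invariant subspace of $S_{(0)}$. It is a subalgebra, and it is normalized by $S_{[0]}$, since $\ad S_{[0]}\subseteq C$. If $R+S_{[0]}=S$, then $R$ is a nonzero proper ideal of $S$. So $R\subseteq S_{[0]}$ by primitivity.

Choose $d_1,\dots,d_s\in C$ whose leading terms form a basis of $\gr_{<0}C$. The algebra $u(C)$ is the sum of the spaces $d_1^{a_1}\cdots d_s^{a_s}u(C_{(0)})$, $0\le a_j<p$. So it lowers the filtration degree by at most $(p-1)w$, and $S_{((p-1)w)}\subseteq R$.
\end{proof}

To bound $w$, we use the fact that $\gr C$ centralizes the leading term of $t$.

\begin{lemma}\label{negative}
The degree of $\bar t$ is negative.
\end{lemma}

\begin{proof}
Suppose that it is zero. Then $\bar t$ is toral and acts nontrivially on $\g_{-1}$. Let $\g_h$ be the top component of $\g$. We claim that $(p-1)w\le h-1$.

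In types $W$, $S$, $H$, $K$ let $\nu$ be the degree of the monomial $\bar x$ in $O(m;\un)$. By Theorem \ref{class}(ii),
$$
(p-1)\sum_{k<0}|k|\dim\Der(\g)_k=\sum_i(p^{n_i}-1)\deg x_i=\nu.
$$
The centralizer of $\bar t$ misses at least one dimension in degree $-1$, so $(p-1)w\le\nu-4$. On the other hand, $h$ equals $\nu-1$, $\nu-2$, $\nu-3$ in types $W$, $S$, $H$ respectively, and $\nu-2$ or $\nu-3$ in type $K$. This gives the claim.

In the Melikian case put $\nu=3(5^{n_1}+5^{n_2}-2)$. Then $h=\nu-1$, and the left side of the last display equals $\nu+16$. Let $a,b$ be the eigenvalues of $\bar t$ on $\g_{-1}$. Its eigenvalue on $\g_{-2}$ is $a+b$, and those on $\g_{-3}$ are $2a+b$ and $a+2b$. As $(a,b)\ne(0,0)$, at most one of these five numbers is zero. So $4w\le\nu+16-4\cdot7<h-1$.

By the claim and Lemma \ref{count}, $\bar t$ kills $\g_{h-1}$ and $\g_h$. Hence $[\bar t(\g_{-1}),\g_h]=0$. But the centralizer of $\g_h$ in $\g_{-1}$ is a proper $\g_0$-submodule, so it is zero. Thus $\bar t(\g_{-1})=0$, a contradiction.
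\end{proof}

\begin{lemma}\label{image}
We have $\bar t^{\,p}=0$, and $\bar t^{\,p-1}(\g)\subseteq\gr S_{[i]}$ for every $i$. In particular, $\bar t^{\,p-1}(\g)$ contains no copy of $sl(2)$.
\end{lemma}

\begin{proof}
The first assertion follows from $t^p=t$ and $\deg\bar t<0$. The projection of $S$ onto $S_{[i]}$ is $1-(t-i)^{p-1}$. It induces on $\gr S$ the operator $-\bar t^{\,p-1}$, of degree $(p-1)\deg\bar t$. Finally, $\gr S_{[0]}$ is solvable.
\end{proof}

\begin{lemma}\label{three}
We have $\bar t=\ad v$ with $v\in\g_{-1}$, and $\g$ is $W(1;n)$, $H(2;\un)^{(2)}$ or $\mathcal M(\un)$.
\end{lemma}

\begin{proof}
In every other case we exhibit a copy of $sl(2)$ in $\bar t^{\,p-1}(\g)$.

If $\bar t$ is outer, then by homogeneity $\bar t=\sum\alpha_i\partial_i^{p^j}$ for a single $j\ge1$. Here $\alpha_l\ne0$ for some $l$ with $n_l>j$. Put $u=(x_l^{(p^j)})^{p-1}$, and let $f$ be a generating function from \eqref{triples}. (In the Melikian case we work in the subalgebra $W(2;\un)$.) Then $uf$ is a multiple of a monomial other than $\bar x$, and $\bar t^{\,p-1}(uf)=-\alpha_l^{p-1}f$. So the image contains a whole triple.

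Let $\bar t=\ad v$. The group $\Gamma$ is transitive on the nonzero vectors of each negative component of $\g^1$. So it suffices to find $sl(2)$ in $(\ad v)^{p-1}(\g^1)$ for one $v$ in each component.

For $W(m;\un)$ with $m\ge2$, for $S(m;\un)^{(1)}$, for $H(m;\un)^{(2)}$ with $m\ge4$, and for degree $-3$ in the Melikian case, take $v=\partial_1$. Take the triple $x_2^k\partial_2$, $D_{23}(x_2^kx_3)$ or $D_H(x_2^kx_{2'})$, according to the type. Multiplying its generating functions by $-x_1^{p-1}$ gives preimages under $(\ad v)^{p-1}$.

In type $K$ and degree $-2$ take $v=1$, so that $\ad v=2\partial_m$. The same argument applies to the triple $x_1^kx_{1'}$.

In type $K$ and degree $-1$ take $v=x_1$. Then $\ad v=\partial_{1'}+x_1\partial_m$ kills $y=x_m-x_1x_{1'}$, and $(\ad v)^{p-1}(x_{1'}^{p-1}y^k)=-y^k$ for $k=0,1,2$. These elements span $sl(2)$, as $[y^k,y^l]=2(l-k)y^{k+l-1}$.

For degree $-2$ in the Melikian case take $v=1$. Then $(\ad v)^4\tilde F=4D_H(\dv F)$. Letting $\dv F$ run over the quadratic forms, we get $sl(2)$.
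\end{proof}

\begin{lemma}\label{melikian}
$S$ is not a Melikian algebra.
\end{lemma}

\begin{proof}
Suppose that $S=\mathcal M(\un)$. By Lemma \ref{three} and Theorem \ref{class}(ii), $t$ is inner, and we regard it as an element of $S$. The defining formulas of $S$ are invariant under linear substitutions of determinant $1$. If $n_1\ge n_2$, the substitutions $x_2\mapsto x_2+\lambda x_1$ preserve $O(2;\un)$, and they move each line of $\g_{-1}$ to $K\td_1$ or $K\td_2$. Interchanging the variables (with a sign) and rescaling by means of the grading, we may assume that the leading term of $t$ is $\td_1$.

We use a second grading of $S$, the well-known one of depth two. In it $\deg x_1=1$ and $\deg x_2=2$, and $f$, $E$, $\tilde E$ have degrees $\deg f-1$, $\deg E$, $\deg E+1$. Put $\sigma=x_1\partial_2$. The negative components of the second grading are
$$
V_{-1}=\langle\sigma,\ \td_2,\ 1,\ \partial_1\rangle,\qquad V_{-2}=\langle\partial_2\rangle,
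$$
and $\td_1$ has degree $0$. So $t=\td_1+\beta\sigma+t_+$, where $\beta\in K$ and all monomials of $t_+$ have nonnegative degree in both gradings.

Relative to the sum of the two gradings, $t$ has the leading term $e=\td_1+\beta\sigma$, of degree $-1$. Hence $(\ad e)^5=0$. But $\ad e$ acts as follows:
$$
2x_1\partial_1-x_2\partial_2\mapsto-3\beta\sigma,\quad
\sigma\mapsto\td_2,\quad\td_2\mapsto1,\quad1\mapsto-\partial_1,\quad\partial_1\mapsto-\beta\partial_2.
$$
So $\beta=0$. Relative to the second grading, therefore, $t$ has a toral leading term $t'$ of degree $0$.

The element $t'$ is the sum of $\td_1$ and terms of nonnegative standard degree. So the last display shows that $t'$ has rank at least $3$ on $V_{-1}$. The bracket $V_{-1}\times V_{-1}\to V_{-2}$ is a nondegenerate alternating form. If $t'$ kills $V_{-2}$, it acts on $V_{-1}$ as a semisimple element of $sp(4)$, whose rank is even and hence equals $4$. In either case
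$$
\dim[t',V_{-1}]+2\dim[t',V_{-2}]\ge4.
$$

Apply Lemma \ref{count} to the filtration given by the second grading. Let $\nu=5^{n_1}+2\cdot5^{n_2}-3$, the degree of the monomial $\bar x$ in $O(2;\un)$. By Theorem \ref{class}(ii), $4\sum_{k<0}|k|\dim\Der(S)_k=\nu+12$. So $4w\le\nu-4$, and $t$ kills the element $\bar x\td_2$, which has degree $\nu-1$. This is false: the leading term of $[t,\bar x\td_2]$ in the standard grading is $[\td_1,\bar x\td_2]=\bar x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ham}]
Suppose that $\g=W(1;n)$. Then $\bar t^{\,p}=0$ forces $n=1$, so $\dim S=p$. By Lemma \ref{image} all $S_{[i]}$ are nonzero, hence one-dimensional. By \eqref{grder}, $\Der(S)=\ad S$, so $C=\ad S_{[0]}$. The subalgebra $S_{[-1]}+S_{[0]}+S_{[1]}$ now violates primitivity.

So $\g=H(2;\un)^{(2)}$ and $\bar t=\ad(a_1\partial_1+a_2\partial_2)$. The equality $\bar t^{\,p}=0$ means that $n_i=1$ whenever $a_i\ne0$. We interchange the variables if necessary, and make a linear substitution if $\un=(1,1)$. This gives $\un=(n,1)$ and $a_1=0$.

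Part (i) is clear. Part (ii) follows from \eqref{grder} and Theorem \ref{class}(ii). By Lemma \ref{image}, each $\gr S_{[i]}$ contains $D_H(x_1^{(k)})$ for $1\le k\le p^n-2$. This gives (iii), and the case $i=0$, $k=2$ gives (iv).
\end{proof}

\section{Identification of the algebras with a short filtration}

We return to the notation of \S4. By Lemma \ref{reduce}, Proposition \ref{ham} applies to $S$ and $t$.

Let $H$ be the preimage of $S_{(0)}$ in $I$, and let $Q$ be the normalizer of $H$ in $\widehat\LL$, a restricted subalgebra. By Proposition \ref{ham}(i), $Q\cap I=H$. An element of $\widehat\LL$ lies in $Q$ if its image under $\pi$ preserves $O_r^+$ and it induces on $S$ an element of $\Der(S)_{(0)}$. So the codimension of $Q$ is at most $r+n+1$. Also, $t-\xi\in Q$ for some $\xi\in I\setminus H$, whence
$$
t\in I+Q,\qquad t\notin Q.
$$
Denote the codimension of $Q$ by $m+1$. Then, for all $i$,
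\begin{equation}\label{big}
\dim I_{[i]}\ge p^r(p^n-2)>p^{r+n-1}\ge p^{m-1}.
\end{equation}

Let $\OO\simeq O_{m+1}$ be the coinduced algebra of the pair $(\widehat\LL,Q)$. Every nonzero ideal of $\widehat\LL$ contains $I$, and $I\not\subseteq Q$. So $\widehat\LL$ acts faithfully on $\OO$, and we regard it as a subalgebra of $\Der(\OO)$. Put $\FF=\OO I$.

\begin{lemma}\label{div}\hfill
\begin{enumerate}
\item $\FF$ is a free direct summand of $\Der(\OO)$ of rank $2$. It contains $t$, and $\FF/\OO^+\FF\simeq I/H$ as $H$-modules.
\item There is a $\widehat\LL$-equivariant linear map $\dv:\FF\to\OO$ such that $\dv I=0$ and $\dv(f\xi)=f\dv\xi+\xi(f)$ for $f\in\OO$, $\xi\in\FF$. The element $\kappa=\dv t$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $\Der(\OO)/\FF$ is free by Lemma \ref{dsimple}(ii), so $\FF$ is a direct summand. Hence $\FF/\OO^+\FF$ is the image of $I$ in $\Der(\OO)/\OO^+\Der(\OO)$, which is $I/(I\cap Q)$. The same argument applies to the ideal $I+Kt$ of $\widehat\LL$. As $t\in I+Q$, it shows that $\FF+\OO t$ also has rank $2$. So $t\in\FF$.

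(ii) We set $\dv\sum f_j\xi_j=\sum\xi_j(f_j)$ for $\xi_j\in I$, and check that this is well defined. Let $\sum f_j\xi_j=0$. Taking the bracket with $\eta\in\FF$, we get
$$
\sum\eta(f_j)\xi_j=\sum f_j[\xi_j,\eta].
$$
As a function of $\eta$, the left side is an $\OO$-linear endomorphism of $\FF$ with trace $\sum\xi_j(f_j)$. Let $\lambda_j$ be the constant term of $f_j$. Then $\xi=\sum\lambda_j\xi_j$ lies in $I\cap\OO^+\FF=H$. The right side shows that our endomorphism induces $\ad\xi$ on $I/H$. By Proposition \ref{ham}(i), the trace therefore lies in $\OO^+$.

A relation may be multiplied by an element of $\OO$, or differentiated by an element of $\widehat\LL$, and the sum $\sum\xi_j(f_j)$ undergoes the same operation. So these sums, taken over all relations, form a proper $\widehat\LL$-invariant ideal of $\OO$, which must be zero.

Thus $\dv$ is well defined, and the stated identities follow from its definition. For $d\in\widehat\LL$ we have $d(\kappa)=\dv[d,t]=0$. Applying Lemma \ref{dsimple}(i) to $\kappa$ minus its constant term, we get $\kappa\in K$.
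\end{proof}

Since $t\notin Q$, the image $t(\OO)$ does not lie in $\OO^+$. As in Lemma \ref{reduce}, there is $z\in1+\OO^+$ with $t(z)=z$. Put $A=\OO_{[0]}$. Then $\OO=A[z]/(z^p-1)$ and $t=z\,\partial/\partial z$. As $z-1\notin(\OO^+)^2$, we have $A\simeq\OO/(z-1)\OO\simeq O_m$. The derivations of $\OO$ commuting with $t$, in particular the elements of $M$, have the form $d+at$ with $d\in\Der(A)$ and $a\in A$.

Further, $\FF_{[i]}=z^i\FF_{[0]}$, so $\FF_{[0]}$ maps onto $\FF/\OO^+\FF$. Complete $t$ to a basis of $\FF$ by an element of $\FF_{[0]}$, and subtract from it a suitable element of $At$. We obtain
$$
\FF_{[0]}=At\oplus AD,\qquad D\in\Der(A),\quad D(A^+)\not\subseteq A^+.
$$
The submodule $At$ is $M$-invariant. For $d+at\in M$ we have $[d+at,D]=[d,D]-D(a)t$, so $[d,D]=\varphi D$ for some $\varphi\in A$.

\begin{lemma}\label{Msimple}
$A$ is $M$-simple.
\end{lemma}

\begin{proof}
Let $J$ be the largest proper $M$-invariant ideal of $A$, and suppose that $J\ne0$. By Theorem \ref{block}(i), $\dim A/J\le p^{m-1}$. By \eqref{big}, $I_{[1]}$ contains a nonzero element $z(at+bD)$ with $b\in J$. This element preserves the ideal $J\OO$. So the stabilizer of $J\OO$ in $I$ is an $M$-invariant subalgebra strictly containing $N$, and by Lemma \ref{prim} it equals $I$. Then $J\OO$ is invariant under $\LL$, hence under $\widehat\LL$, which is impossible.
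\end{proof}

\begin{lemma}\label{kappa}
$\kappa=0$.
\end{lemma}

\begin{proof}
Suppose not. Since $\dv(at)=\kappa a$ for $a\in A$, the nonzero $M$-module $N$ embeds into $\FF_{[0]}/At$. By Lemmas \ref{Msimple} and \ref{dsimple}(ii), there is $\eta\in N$ with $\FF_{[0]}=At\oplus A\eta$. As $\dv N=0$, each element of $N$ has the form
$$
\xi_b=b\eta-\kappa^{-1}\eta(b)t,\quad b\in A,\qquad\text{and}\qquad[\xi_b,\xi_{b'}]=\xi_{b\eta(b')-b'\eta(b)}.
$$
Define the \emph{order} of $\xi_b$ as the least $j$ such that $\eta^j(b)\notin A^+$. Thus $\eta=\xi_1$ has order $0$.

By Proposition \ref{ham}(iv), some $\xi_b\in N\cap H$ acts nontrivially on $\FF/\OO^+\FF$. Since $H\subseteq\OO^+\FF$, both $b$ and $\eta(b)$ lie in $A^+$. As $\xi_b$ commutes with $t$, the element $[\eta,\xi_b]=\xi_{\eta(b)}$ does not lie in $\OO^+\FF$. So $\xi_b$ has order $2$.

By the Leibniz rule, brackets of elements of orders $(0,2)$, $(0,1)$, $(1,2)$ have orders $1$, $0$, $2$ respectively. Hence every term of the derived series of $N$ contains elements of orders $0$, $1$ and $2$. This contradicts the solvability of $N$.
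\end{proof}

\begin{proposition}\label{short}
For a suitable choice of $D$ and of $c\in\{0,1\}$, the subalgebra $M$ is admissible and $\LL=\HH(A,D,c;M)$.
\end{proposition}

\begin{proof}
By Lemma \ref{kappa}, $\dv$ induces an $M$-equivariant map $\FF_{[0]}/At\to A$ between spaces of the same dimension. Either its kernel is a nonzero invariant subspace, or it is bijective and the preimage of $1$ spans an invariant subspace. By Lemma \ref{dsimple}(ii), the subspace in question contains a generator. So we may multiply $D$ by an invertible element of $A$ and assume that $c=\dv D$ is $0$ or $1$.

With $\delta=D+c$ we now have
$$
\dv\bigl(z^i(at+bD)\bigr)=z^i\bigl(ia+\delta(b)\bigr),\qquad a,b\in A.
$$
For $d+at\in M$ this gives $\delta(\varphi)=\dv[d+at,D]=d(c)=0$, so $M\subseteq\mathfrak N$. It also shows that, for $i\ne0$, $I_{[i]}=X_i(U_i)$ for some subspace $U_i\subseteq A$. These subspaces are nonzero by \eqref{big}.

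The ideal \eqref{ideal} of $\LL$ is nonzero and lies in $I$, so it equals $I$. Hence $N=\sum_{i\ne0}[I_{[i]},I_{[-i]}]$, and by \eqref{br0} $N=U_0t$ for an $M$-invariant subspace $U_0\subseteq A$. By \eqref{big} and Lemma \ref{dsimple}(i), $U_0$ generates $A$. Now \eqref{act} shows first that each $U_i$, $i\ne0$, is an ideal of $A$, and then that it is $M$-invariant. So $U_i=A$, and \eqref{br0} gives $U_0=(D+c)(D+2c)(A)$. Together with Lemma \ref{Msimple}, this proves the assertion.
\end{proof}

\section{Classification of semisimple algebras with a solvable maximal subalgebra}

\begin{theorem}\label{main}
Let the ground field be algebraically closed of characteristic $p>3$. A Lie algebra $\LL$ is semisimple and has a solvable maximal subalgebra if and only if, up to isomorphism, one of the following holds.
\begin{enumerate}
\item $S\otimes O_r\subseteq\LL\subseteq\Der(S)\otimes O_r+1\otimes W_r$, where $S$ is $sl(2)$ or $W_1(n)$, the projection $\pi(\LL)\subseteq W_r$ is solvable, and $O_r$ is $\pi(\LL)$-simple.
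\item $\LL=\HH(O_m,D,c;M)$, where $m\ge1$, $D\in W_m$ does not preserve $O_m^+$, $c\in\{0,1\}$, and $M$ is admissible.
\end{enumerate}
The two cases exclude each other. In case (i) every solvable maximal subalgebra defines a long filtration. In case (ii) every solvable maximal subalgebra defines a short filtration, and is the subalgebra $M$ of some presentation of $\LL$ in the form (ii).
\end{theorem}

\begin{proof}
\textit{``Only if'' part.} If the filtration is long, then (i) holds by Lemma \ref{prim}, Theorem \ref{block} and Proposition \ref{long}. If it is short, then (ii) holds by Proposition \ref{short}, with the given subalgebra as $M$.

\textit{``If'' part.} In case (i), $S\otimes O_r$ is a nonabelian minimal ideal with zero centralizer. So $\LL$ is semisimple, and Proposition \ref{longconv} applies. In case (ii) apply Proposition \ref{model}.

The simple algebra $S$ is determined by $\LL$. It is $sl(2)$ or $W_1(n)$ if some solvable maximal subalgebra defines a long filtration. By Lemma \ref{reduce} and Proposition \ref{ham}, it is neither of them if some solvable maximal subalgebra defines a short one. This proves the remaining assertions.
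\end{proof}

\begin{theorem}\label{socles}
Let $S$ be a simple Lie algebra. Some $S\otimes O_r$ is the socle of a semisimple Lie algebra with a solvable maximal subalgebra if and only if $S$ is isomorphic to one of
$$
sl(2),\quad W_1(n),\quad H(2;(n,1))^{(2)},\quad H(2;(n,1);\Phi(\tau))^{(1)},\quad H(2;(n,1);\Phi(1)),\qquad n\ge1.
$$
Each of the Hamiltonian algebras listed is an ideal of codimension $1$ in such a semisimple algebra.
\end{theorem}

\begin{proof}
Only case (ii) of Theorem \ref{main} has to be considered. By Proposition \ref{ham} and Theorem \ref{class}(iii), $S$ is then one of the Hamiltonian algebras listed, or $H(2;(n,1);\Phi(2))$. For $n=1$ the last algebra is isomorphic to $H(2;(1,1);\Phi(1))$. Let us exclude it for $n>1$.

This algebra has dimension $p^{n+1}$. So $S\simeq\II(B,D,c)$ with $\varepsilon=0$ in Proposition \ref{simple}, and the element $t$ of \S2 lies in $S$. By Proposition \ref{model} with $M=Bt+KD$, and by Lemma \ref{prim}, $\ad t$ is primitive. Regard $S$ as a subalgebra of $W(2;(n,1))$, as in Theorem \ref{class}(iii). As $n>1$, the proof of Proposition \ref{ham} shows that the leading term of $t$ is $\beta\partial_2$ with $\beta\ne0$.

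Consider $\theta=t^p-t$ as a derivation of the algebra of divided power series and of its differential forms. The restriction of $\theta$ to $O(2;(n,1))$ commutes with $S$. If it were nonzero, its leading term would commute with $\g$. A derivation commuting with $\partial_1$ and $\partial_2$ is a linear combination of the $\partial_i^{p^j}$, $0\le j<n_i$, with constant coefficients, and no nonzero such combination centralizes $\g$. So $\theta$ kills $O(2;(n,1))$, and hence $dx_1\wedge dx_2$. It also kills $J\,dx_1\wedge dx_2$, where $J=\sum_kx_2^{(kp)}$. Therefore $\theta(J)=0$. But the constant term of $\theta(J)$ is $\beta^p\ne0$, a contradiction.

It remains to realize the three series. Take the following $D$-simple algebras $B\simeq O_n$:
\begin{itemize}
\item $B=O(1;n)$, $D=\partial$, $c=0$, which gives $\varepsilon=2$;
\item $B$ the group algebra of the additive group of $\mathbb F_{p^n}$, $D(e^\alpha)=\alpha e^\alpha$, $c=0$, which gives $\varepsilon=1$;
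\item $B=O(1;n)$, $D=\partial$, $c=1$, which gives $\varepsilon=0$.
\end{itemize}
In each case the simple algebra $\II(B,D,c)$ is the socle of $\HH(B,D,c;Ut+KD)$ and has codimension $1$ in it. By the first part of the proof it is one of the Hamiltonian algebras listed, and its dimension $p^{n+1}-\varepsilon$ determines which one.
\end{proof}

\begin{corollary}
A nonsolvable Lie algebra has a solvable maximal subalgebra if and only if its quotient by the radical is one of the algebras of Theorem \ref{main}. If the algebra is perfect, this quotient is $sl(2)$ or $W_1(n)$.
\end{corollary}

\begin{proof}
A solvable maximal subalgebra of a nonsolvable algebra contains the radical, which gives the first assertion. A perfect algebra in Theorem \ref{main} equals its socle. In case (i) this forces $r=0$. In case (ii) it is impossible, because $Ut$ acts trivially on $O_m$.
\end{proof}

\begin{corollary}
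The pairs consisting of a semisimple Lie algebra and a nilpotent maximal subalgebra are exactly the pairs $(\HH(A,D,c;M),M)$ with $M$ admissible and nilpotent. Such pairs exist for every $p>3$.
\end{corollary}

\begin{proof}
In the long case $M$ is not nilpotent, since the element $h$ in the proof of Proposition \ref{long} acts as $1$ on $G_1\ne0$. For an example take $A=K[x]/(x^p)$, $D=d/dx$, $c=0$ and $M=\langle D,\ t,\ xt,\ \dots,\ x^{p-3}t\rangle$. The resulting semisimple algebra has dimension $p^2-1$.
\end{proof}

\begin{remark}
As in \cite{Z2}, a solvable algebra of derivations enters the classification as a parameter, and we do not classify these algebras up to conjugacy. The characteristics $2$ and $3$ are not treated here.
\end{remark}

\end{document}
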